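\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[textwidth=16cm,hcentering,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathbf g}
\newcommand{\hg}{\widehat{\mathbf g}}
\newcommand{\T}{\mathbf T}
\newcommand{\D}{\mathbf D}
\newcommand{\M}{\mathbf M}
\newcommand{\Mend}{\mathbf M^{(\mathrm{end})}}
\newcommand{\DOC}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\So}{\mathcal S_0}
\newcommand{\hRic}{\widehat{\operatorname{Ric}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
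\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A variational proof of black hole rigidity]
{A variational proof of rigidity for stationary vacuum black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a smooth, regular, asymptotically flat
stationary vacuum black hole with a bifurcation sphere and a maximal
slice has a Kerr exterior. This was shown by Radu for small ADM
angular momentum and then by Huang, Li, Li, and Zhu without
smallness. Both proofs rest on continuing maximal hypersurfaces
through the family of Harrison transforms of the metric. We replace
that construction by one minimization over the causal curves of the
original spacetime. A logarithmic cutoff in the transformation
parameter provides a minimizer, and its second variation gives a
lower bound for the transformed time along every causal curve.
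Null focusing then yields the identity on the bifurcation sphere
required by the uniqueness theorem of Ionescu and Klainerman.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

According to the black hole uniqueness conjecture, the Kerr metrics
exhaust the regular stationary vacuum black holes. For analytic
metrics with a connected nondegenerate horizon, this follows from
the work of Hawking~\cite{Hawking}, Carter~\cite{Carter}, and
Robinson~\cite{Robinson}, as completed by Chru\'sciel and
Costa~\cite{ChruscielCosta}. For smooth metrics the difficulty lies
in the ergoregion, where the stationary equations are not elliptic.

Ionescu and Klainerman~\cite{IK} proved that a smooth exterior is
locally Kerr if its Ernst potential satisfies one identity and one
inequality on the bifurcation sphere. With Alexakis, they obtained
global rigidity for metrics close to Kerr~\cite{AIKnearKerr} and
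for metrics whose stationary field is small on that
sphere~\cite{AIKsmall}. Radu~\cite{Radu} replaced the last condition
by smallness of the ADM angular momentum. His method is to charge
the black hole by a Harrison transformation and to compare null
focusing with the area--charge inequality. Huang, Li, Li, and
Zhu~\cite{HLLZ} then carried this comparison to the bifurcation
sphere itself. They found that its equality case gives the two
conditions of~\cite{IK}, so that no smallness is needed.

The main analytic work in \cite{Radu} and \cite{HLLZ} is needed
because a Harrison transform is not known in advance to be causal.
Both papers construct maximal hypersurfaces for the transformed
metrics by a continuity method. In~\cite{Radu} this takes lapse and
height estimates, barriers in a horizon collar built from the local
Hawking field of~\cite{AIKlocal}, a non-imprisonment lemma,
Bartnik's gradient estimate~\cite{Bartnik}, and a compactness
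theorem. The construction in~\cite{HLLZ} follows the same lines and
adds estimates at infinity.

We show that none of this is necessary. The causal information comes
from the second variation of a single null geodesic. We construct no
maximal hypersurface and use no continuity method or conformal
completion. Like the two earlier proofs, ours ends with an appeal to
published rigidity theorems, here those of \cite{IK}
and~\cite{AIKnearKerr}, and the Hawking field occurs only inside the
latter. No result of \cite{Radu} or \cite{HLLZ} is assumed.

\subsection{Assumptions and the main results}\label{subsec:assumptions}

Throughout, $(\M,\g)$ is a smooth, connected, oriented and
time-oriented vacuum spacetime of signature $(-,+,+,+)$, with
connection $\D$ and a Killing field $\T$. The hypotheses are those
of \cite{AIKsmall,Radu}.

\medskip\noindent
GR. (Global regularity.)
The spacetime contains an embedded spacelike hypersurface
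$\Sigma^0$, acausal and without edge, which we identify with
$\{x\in\mathbb R^3:r=|x|>1/2\}$. Write $\Sigma_1=\{r>1\}$ and
$\So=\{r=1\}$. For some large $R_0$, the coordinates on $\{r>R_0\}$
extend to a chart $\Mend=\mathbb R\times\{r>R_0\}$ in which
$\Sigma^0=\{t=0\}$, the field $\T=\partial_t$ is future timelike, and
\begin{equation}\label{eq:AF}
 \begin{gathered}
 \g_{00}=-1+\frac{2M}r+O_6(r^{-2}),\qquad
 \g_{ij}=\delta_{ij}+O_6(r^{-1}),\\
 \g_{0i}=-2\epsilon_{ijk}S^jx^kr^{-3}+O_6(r^{-3}).
 \end{gathered}
\end{equation}
The mass $M$ is positive and $J=|S|$ is the angular momentum. In a
term $O_m(r^{-a})$, each derivative up to order $m$ gains a factor
$r^{-1}$. The exterior $\DOC=I^-(\Mend)\cap I^+(\Mend)$ is globally
hyperbolic, and $\Sigma^0\cap I^\pm(\Mend)=\Sigma_1$. In $\DOC$ the
field $\T$ has no zeros, and its orbits are complete and cross
$\Sigma_1$ transversally.

\medskip\noindent
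SBS. (Smooth bifurcation sphere.)
Near $\So$, the boundaries $\mathcal H^\pm=\partial I^\mp(\Mend)$
are smooth null hypersurfaces of zero expansion which meet
transversally in $\So$. The field $\T$ is tangent to both and is not
identically zero on $\So$.

\medskip
We also assume that $\Sigma_1$ is maximal, that is, has zero mean
curvature.

\begin{theorem}\label{thm:main}
If GR and SBS hold, $\Sigma_1$ is maximal, and $J<M^2$, then
$(\DOC,\g)$ is isometric to the Kerr exterior of mass $M$ and
angular momentum $J$.
\end{theorem}

The main theorem of Radu~\cite[Theorem~1.1]{Radu} is this statement
under the further hypotheses $M=1$, $\overline A\le A$, and
$J<j_*(A)$, where $\overline A$ is a bound for the geometry. It
therefore holds with $j_*(A)=1$ for every $A$.

Theorem~\ref{thm:main} is a consequence of the next result, in which
$\cF$ is the self-dual Killing two-form and $\sigma$ is the Ernst
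potential, both defined in Section~\ref{subsec:potentials}.

\begin{theorem}\label{thm:sphere}
If GR and SBS hold and $\Sigma_1$ is maximal, then
\begin{equation}\label{eq:IK}
 -4M^2\cF^2=(1-\sigma)^4\ \text{ on }\So,\qquad
 \re\frac1{1-\sigma}>\frac12\ \text{ at some point of }\So.
\end{equation}
\end{theorem}

In this generality both statements are due to~\cite{HLLZ}, and our
contribution is the proof. By scaling we may take $M=1$.

\subsection{Main ideas}\label{subsec:ideas}

Up to a conformal factor, the Harrison transformation only changes
the way time is measured along causal curves. A causal curve $c$ of
$\g$ corresponds to a causal curve of the new metric with the same
spatial projection, whose duration is
\[
 \Delta\tau=\mu^2\int_c\dd t+2\mu\int_c\T^\flat+\int_cB.
\]
Here $\mu>1$ is the transformation parameter and $B$ is a fixed
bounded one-form. We need a lower bound for $\Delta\tau$. It is
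evident for large $\mu$, but the area comparison takes place as
$\mu\downarrow1$.

Suppose that a curve leaves a large sphere and returns to it with
$\Delta\tau<0$. If some such curve minimized $\Delta\tau$, it would
be a null geodesic that departs inwards and arrives outwards. The
null energy condition and the signs of the null expansions would
then make its second variation negative, as in Frankel's
argument~\cite{Frankel}. But the infimum may be $-\infty$.

We therefore let $\mu$ depend on the curve, raising it to a large
value as a function of $\eps\log(1+\Delta t)$. Long curves now have
nonnegative cost, so a minimizer exists. This has two side effects.
First, the minimizer is a null geodesic of a slightly different
metric, in which the coefficient $\mu^2$ is replaced by
$\mu^2-\delta$. Proposition~\ref{prop:curvature} shows that these
metrics still satisfy the null energy condition for small
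$\delta\ge0$, with $\hRic(L,L)\ge C^{-1}|P|^2$ for a component $P$
of $\cF$. Second, the second variation acquires an error of size
\[
 \frac\eps{1+\Delta t}\Bigl(1+\int|P|\Bigr)^2.
\]
The affine length is at most $C\Delta t$, so the Cauchy--Schwarz
inequality allows the curvature and boundary terms to absorb this
error. This is Lemma~\ref{lem:return}, the main new step.

The remaining strategy is borrowed. The use of the Harrison
family~\cite{Harrison}, its charge, and its extension across $\So$
come from~\cite{Radu}, and the spacetime form of such
transformations goes back to Mars~\cite{MarsEhlers}. The two
inequalities on $\So$, the spheres receding as $\mu\downarrow1$, and
the passage from equality to \eqref{eq:IK} come from~\cite{HLLZ}.
The second parameter is suggested by the supergravity black holes
with pairwise equal charges of~\cite{CCLP}, although we use no
result about them.

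Section~\ref{sec:exterior} collects the facts needed about $\g$.
Section~\ref{sec:family} defines the transformed metrics and reduces
Theorem~\ref{thm:sphere} to two inequalities.
Section~\ref{sec:time} proves the time bound, from which
Section~\ref{sec:focusing} derives these inequalities.
Section~\ref{sec:finish} deduces Theorem~\ref{thm:main}. The
curvature is computed in the appendix.

\section{The stationary exterior and its potentials}\label{sec:exterior}

\subsection{The lapse and the causal curves}\label{subsec:lapse}

Let $h$, $k$, and $T_0$ be the metric, second fundamental form, and
future unit normal of $\overline\Sigma_1$, and let $\nu$ be the unit
normal of $\So$ pointing into $\Sigma_1$. Decompose $\T=nT_0+X$.
By SBS, $n$ vanishes on $\So$ and $X$ is tangent to $\So$. On a
maximal slice in vacuum the lapse of a Killing field solves
$\Delta_hn=|k|^2n$. Since $n\to1$ at infinity, the maximum principle
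and Hopf's lemma give
\begin{equation}\label{eq:lapse}
 0<n<1\ \text{ on }\Sigma_1,\qquad \nu(n)>0\ \text{ on }\So,\qquad
 f:=-\g(\T,\T)=n^2-|X|^2<1.
\end{equation}
We fix a zero $p$ of the vector field $\T|_{\So}$.

\begin{lemma}\label{lem:product}
The flow of $\T$ identifies $\DOC$ with $\mathbb R\times\Sigma_1$,
with $\g=-f\,\dd t^2+2X^\flat\dd t+h$. If $\pi$ is the projection to
$\Sigma_1$, every future causal vector $v$ with $\dd t(v)=1$ satisfies
\begin{equation}\label{eq:speed}
 v=n(T_0+e),\quad e\perp T_0,\quad |e|\le1,\qquad
 |\pi_*v|_h+|v(\log n)|\le C.
\end{equation}
\end{lemma}

\begin{proof}
The flow map $\mathbb R\times\Sigma_1\to\DOC$ is onto and is a local
diffeomorphism, by GR. If it were not injective, some $(t_0,x)$ with
$t_0>0$ would be mapped into $\Sigma_1$. The field $X$ is bounded and
tangent to $\So$, hence complete on $\Sigma_1$. We can thus follow the
timelike field $\partial_t-X=nT_0$ backwards from $(t_0,x)$ to $t=0$.
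The image of this curve would have both ends on the achronal set
$\Sigma_1$, which is impossible.

For \eqref{eq:speed}, note that $\pi_*v=ne-X$ and
$v(\log n)=e(n)-X(n)/n$. The last quotient is bounded because $X(n)$
vanishes on $\So$ and $\nu(n)>0$.
\end{proof}

Causal curves will be Lipschitz, future directed, and defined on
compact intervals, and $\Delta t$ denotes the increase of $t$ along
such a curve. We use two elementary facts.

\emph{Compactness.} By \eqref{eq:speed}, causal curves that start in
a compact subset of $\DOC$ and have bounded $\Delta t$ remain in a
compact subset, and are uniformly Lipschitz in the parameter $t$.
Any sequence of them therefore has a subsequence converging to a
causal or constant curve. Integrals of smooth one-forms converge
along this subsequence.

\emph{Access to the end.} If $K\subset\Sigma_1$ is compact and
$R>R_0$, every point of $\mathbb R\times K$ is joined to
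$\{r\ge R\}$, in both time directions, by timelike curves with
$\Delta t\le C(K,R)$. For one point this follows from the definition
of $\DOC$ and the timelikeness of $\T$ in the end. The bound is
uniform by openness of the chronological relation and stationarity.

\subsection{The potentials}\label{subsec:potentials}

Put $F=\frac12\dd\T^\flat$, so that $F_{\alpha\beta}=\D_\alpha\T_\beta$,
and set $\cF=F+i{}^*F$ and $\cF^2=\cF_{\alpha\beta}\cF^{\alpha\beta}$.
In a positive orthonormal frame, self-duality reads
$i\cF_{23}=\cF_{01}$, and cyclically in $1,2,3$. We take
$(t,x^1,x^2,x^3)$ to be positively oriented. In vacuum $\cF$ is closed
and divergence free, and $i_\T\cF$ is closed. On the simply connected
union of $\DOC$ and a neighbourhood of $\So$, the Ernst potential is
defined by
\[
 \dd\sigma=2i_\T\cF,\qquad \sigma=f+i\psi,\qquad
 \psi\to0\ \text{ at infinity}.
\]
By \eqref{eq:AF}, $F_{0i}=\frac12\partial_if$ and
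$F_{ij}=O_5(r^{-3})$, whence $\dd\psi=O_5(r^{-3})$. On the end and its
coordinate spheres $S_r$ we obtain
\begin{equation}\label{eq:decay}
 \sigma=1-\frac2r+O_6(r^{-2}),\qquad \cF=O_5(r^{-2}),\qquad
 \int_{S_r}i\cF=4\pi.
\end{equation}
Forms of opposite duality have zero wedge product. Contracting
$\cF\wedge\overline\cF=0$ with $\T$ gives
\begin{equation}\label{eq:wedge}
 \dd\sigma\wedge\overline\cF+\dd\overline\sigma\wedge\cF=0,
\end{equation}
so $\re(\overline\sigma\cF)=fF+\psi\,{}^*F$ is closed. We choose a
primitive as in \cite[Appendix~A.1]{Radu}, except that only
invariance under $\T$ is required.

\begin{lemma}\label{lem:primitive}
There is a stationary one-form $B$ on $\DOC$ with
\[
 B(\T)=|\sigma|^2,\qquad \dd B=-4\re(\overline\sigma\cF),\qquad
 B_i+2\g_{0i}=O_5(r^{-3}).
\]
Near a collar of $\So$ in $\Sigma_1$ it equals
$|\sigma(p)|^2\dd t-W_*$, where $W_*$ is smooth and $\T$-invariant on
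a spacetime neighbourhood of $\So$.
\end{lemma}

\begin{proof}
The closed form $\beta=4F-4\re(\overline\sigma\cF)$ has spatial
components $O_5(r^{-4})$. Its integral over $S_r$ is therefore zero,
and on the end of $\Sigma_1$ it has the primitive with components
$-\int_1^\infty sx^j\beta_{ji}(sx)\,\dd s=O_5(r^{-3})$. Since
$4F=2\dd\T^\flat$, the form $4\re(\overline\sigma\cF)$ is exact on
$\overline\Sigma_1$.

Average a primitive of its restriction to $\So$ over the closure of
the flow of $\T$ in the compact isometry group of $\So$. Extend the
result to a primitive $W_*$ on a spacetime neighbourhood by the
Poincar\'e homotopy formula along geodesics normal to $\So$. This
homotopy commutes with the flow, so $\Lie_\T W_*=0$. Cartan's formula
gives $\dd(W_*(\T))=-\dd|\sigma|^2$, and hence
$W_*(\T)=|\sigma(p)|^2-|\sigma|^2$.

The collar and the end are simply connected. After adding an exact
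form to any primitive of $-4\re(\overline\sigma\cF)$ on
$\overline\Sigma_1$, we thus obtain a primitive $\alpha_*$ equal to
$-W_*$ near $\So$ and to $-2X^\flat+O_5(r^{-3})$ near infinity. Take
$B=|\sigma|^2\dd t+\pi^*\alpha_*$. The two sides of the equation for
$\dd B$ agree on each slice and have the same contraction with $\T$.
\end{proof}

\section{A two-parameter Harrison family}\label{sec:family}

\subsection{The metrics and their curvature}

Call $(\mu,\delta)$ \emph{admissible} if $\mu>1$ and
$0\le\delta<(\mu-1)^2$. For such parameters set
\[
 D=|\mu-\sigma|^2-\delta,\qquad
 \cA=\cA_{\mu,\delta}=(\mu^2-\delta)\,\dd t+2\mu\T^\flat+B.
\]
The function $D$ is bounded, and $D\ge(\mu-1)^2-\delta>0$ by
\eqref{eq:lapse}. Lemma~\ref{lem:primitive} gives
\begin{equation}\label{eq:A}
 \cA=D\,\dd t+\alpha,\qquad
 \alpha_i=2(\mu-1)\g_{0i}+O_5(r^{-3}),\qquad
 \dd\cA=4\re\bigl((\mu-\overline\sigma)\cF\bigr),
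\end{equation}
where $\alpha$ is a one-form on $\overline\Sigma_1$.

Let $\widehat\DOC$ be a second copy of $\mathbb R\times\Sigma_1$, with
time coordinate $\tau$. To a vector $v$ of $\DOC$ we associate a
vector $\widehat v$ of $\widehat\DOC$ over the same point of
$\Sigma_1$, and we define $\hg$ by
\begin{equation}\label{eq:hat}
 \widehat v=\cA(v)\,\partial_\tau+\pi_*v,\qquad
 \hg(\widehat v_1,\widehat v_2)=D\,\g(v_1,v_2).
\end{equation}
The map $v\mapsto\widehat v$ is invertible because
$\widehat\T=D\partial_\tau$, and we use it to transfer the
orientation and time orientation. Explicitly,
\begin{equation}\label{eq:metric}
 \hg=-\frac fD(\dd\tau-\alpha)^2+2X^\flat(\dd\tau-\alpha)+Dh.
\end{equation}
Up to time translations, causal curves $c$ of $\g$ correspond
bijectively to causal curves $\widehat c$ of $\hg$ with the same
projection. Timelike curves correspond to timelike curves, and
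\begin{equation}\label{eq:duration}
 \Delta\tau(\widehat c\,)=\int_c\cA.
\end{equation}
For $\delta=0$ and $\mu=(1+q)/(1-q)$, this is the Harrison metric
$\g_q$ of~\cite{Radu} up to constant rescalings.

Given a null vector $l$ with $\g(l,\T)=-1$, put
$\underline l=\T-\frac12fl$. This vector is null and
$\g(l,\underline l)=-1$. Choose an orthonormal basis $e_1,e_2$ of
$\{l,\underline l\}^\perp$ and put $m=(e_1+ie_2)/\sqrt2$. After
changing the sign of $e_2$ if necessary, self-duality gives
\begin{equation}\label{eq:components}
 \begin{gathered}
 \cF(l,\overline m)=\cF(\underline l,m)=0,\qquad
 N:=\cF(\underline l,l)=\cF(m,\overline m),\\
 P:=\cF(l,m),\qquad Q:=\cF(\underline l,\overline m).
 \end{gathered}
\end{equation}

\begin{proposition}\label{prop:curvature}
For admissible parameters, the vector $L=\widehat l$ satisfies
$\hg(L,\partial_\tau)=-1$ and
\begin{equation}\label{eq:Ricci}
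 D^2\,\hRic(L,L)=8\delta|N|^2+4(\mu D+2\delta f)|P|^2.
\end{equation}
If $\delta=0$, the self-dual two-form defined by
$\cG(\widehat v_1,\widehat v_2)
=\frac{\mu-\overline\sigma}{\mu-\sigma}\cF(v_1,v_2)$
satisfies the Einstein--Maxwell equations
\begin{equation}\label{eq:EM}
 \dd\cG=0,\qquad
 \hRic_{\alpha\beta}=4\mu\,\cG_{\alpha\gamma}\overline\cG_\beta{}^\gamma.
\end{equation}
\end{proposition}

The proof, in Appendix~\ref{app:curvature}, never divides by $f$.
Observe that $\mu D+2\delta f\ge D$ where $f\ge0$, while
$\mu D+2\delta f=\mu|\sigma|^2+(\mu^2-\delta)(\mu-2f)\ge1$ where
$f<0$. Consequently
\begin{equation}\label{eq:NEC}
 \hRic(L,L)\ge C^{-1}|P|^2
\end{equation}
on all of $\widehat\DOC$, uniformly on compact sets of admissible
parameters.

\subsection{The end and the bifurcation sphere}

We call $R>R_0$ an \emph{outer radius} for $(\mu,\delta)$ if $\dd\tau$
is positive on future causal vectors in $\{r\ge R\}$ and the spheres
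\[
 \cC_{\tau_0}=\{\tau=\tau_0,\ r=R\}
\]
have positive outgoing and negative ingoing null expansion. Here a
future null normal $L$ is outgoing if $L(r)>0$ and ingoing if $L(r)<0$.

\begin{lemma}\label{lem:outer}
Each compact set of admissible parameters has a common outer radius.
If $\delta=0$ and $\eta>0$ is fixed, then $R=\eta/(\mu-1)$ is an outer
radius for $\mu$ close to $1$, and
$|\cC_0|_{\hg}\to4\pi(2+\eta)^2$ as $\mu\downarrow1$.
\end{lemma}

\begin{proof}
On a compact set of parameters, \eqref{eq:metric} gives uniformly
\begin{equation}\label{eq:flat}
 \hg=-D_\infty^{-1}\dd\tau^2+D_\infty|\dd x|^2+O_2(r^{-1}),\qquad
 D_\infty=(\mu-1)^2-\delta,
\end{equation}
so any sufficiently large $R$ will do. For the second assertion,
\eqref{eq:decay} and \eqref{eq:A} give $D\ge(\mu-1+r^{-1})^2$ and
$|\alpha|\le CD/r$ for large $r$, uniformly in $\mu$. Hence
$\cA=D\,\dd t+\alpha$ is positive on future causal vectors in
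$\{r\ge R\}$ once $R$ is large. In the coordinates $y=x/R$ and
$y^0=R\tau$, the same expansions show that
\[
 \hg\longrightarrow
 -\bigl(\eta+2/|y|\bigr)^{-2}(\dd y^0)^2
 +\bigl(\eta+2/|y|\bigr)^2|\dd y|^2
\]
in $C^1$ near $|y|=1$. The limit is static, and its area radius
$\eta|y|+2$ has positive radial derivative. This gives the signs of
the expansions and the limiting area.
\end{proof}

\begin{lemma}\label{lem:horizon}
Let $\delta=0$ and identify $\widehat\DOC$ with $\DOC$ by
$\tau=D(p)t$. Then $\hg$ and $\cG$ extend smoothly from a neighbourhood
of $\Sigma_1$ across $\So$. For the extended metric, $\Sigma^0$ is
spacelike near $\So$, both null expansions of $\So$ vanish, and the
area measure of $\So$ is $\dd A_\mu=D(p)\,\dd A$.
\end{lemma}

\begin{proof}
Near the collar, $\cA=D(p)\dd t-W$ with $W=W_*-2\mu\T^\flat$ and
$W(\T)=D(p)-D$. Thus $\widehat v=v-W(v)\T/D(p)$, with inverse
$v\mapsto v+W(v)\T/D$. Both maps are smooth across $\So$, which gives
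the extensions. They preserve every subspace containing $\T$. Hence
$\Sigma^0$ remains spacelike at $\So$, and $\mathcal H^\pm$ remain null.

Let $\Omega$ be the two-form on $\mathcal H^+$ or $\mathcal H^-$ that
restricts to the $\g$-area form of each cross-section. Zero expansion
means $\dd\Omega=0$, and then $\dd i_\T\Omega=\Lie_\T\Omega=0$. By
\eqref{eq:hat}, the corresponding form for $\hg$ is
$\widehat\Omega=D\Omega+W\wedge i_\T\Omega$. Since $i_\T\dd W=\dd D$,
\[
 \dd\widehat\Omega=\dd D\wedge\Omega+\dd W\wedge i_\T\Omega
 =i_\T(\dd W\wedge\Omega)=0,
\]
because a four-form vanishes on a hypersurface. On $\So$ we have
$W\wedge i_\T\Omega=W(\T)\Omega$, so $\widehat\Omega=D(p)\Omega$ there.
\end{proof}

For $\delta=0$, define on $\So$
\[
 w_\mu=\frac{4\cF(T_0,\nu)}{(\mu-\sigma)^2}.
\]
Self-duality gives $i\cF|_{\So}=\cF(T_0,\nu)\Omega$, and so
$4i\cG|_{\So}=w_\mu\widehat\Omega$. Since $\cG$ is closed and
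$\cG_{ij}=\cF_{ij}+O(r^{-3})$, Stokes' theorem and \eqref{eq:decay} yield
\begin{equation}\label{eq:charge}
 \int_{\So}w_\mu\,\dd A_\mu=16\pi.
\end{equation}

\subsection{The two inequalities}

The following results are proved in Section~\ref{sec:focusing}. In
both, $\mu>1$ and $\delta=0$.

\begin{proposition}\label{prop:area}
For every outer radius, $|\So|_{\hg}\le|\cC_0|_{\hg}$.
\end{proposition}

\begin{proposition}\label{prop:stability}
We have $\mu\int_{\So}|w_\mu|^2\,\dd A_\mu\le16\pi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Since $f\le0$ on $\So$, the function $w_\mu$ and the positive measure
$\dd A_\mu$ extend continuously to $\mu=1$.
Proposition~\ref{prop:area} and Lemma~\ref{lem:outer} give
$\int_{\So}\dd A_1\le4\pi(2+\eta)^2$ for all $\eta>0$, so this area is
at most $16\pi$. Letting $\mu\downarrow1$ in \eqref{eq:charge} and
Proposition~\ref{prop:stability}, we find
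\[
 \int_{\So}|w_1-1|^2\,\dd A_1\le16\pi-32\pi+16\pi=0.
\]
Thus $4\cF(T_0,\nu)=(1-\sigma)^2$ on $\So$.

By Raychaudhuri's equation the nonexpanding vacuum horizons are also
shear free, so $\So$ is totally geodesic for $\g$. As $\T$ is tangent
to $\So$, the components of $F$ with one tangent and one normal index
vanish. Therefore $\cF^2=-4\cF(T_0,\nu)^2$, which proves the identity
in \eqref{eq:IK}. At the zero $p$ of $\T$ we have $\sigma=i\psi$, and
\eqref{eq:lapse} gives
\[
 1-\psi^2=4F(T_0,\nu)=-4\g(\D_\nu\T,T_0)=4\nu(n)>0.
\]
Hence $\re\,(1-\sigma)^{-1}=(1+\psi^2)^{-1}>\frac12$ at $p$.
\end{proof}

\section{A lower bound for the transformed time}\label{sec:time}

The following estimate is all that we need to know about the causal
structure of the Harrison metrics.

\begin{proposition}\label{prop:time}
For each $\mu>1$ there is a constant $C$ such that every causal curve
$c$ in $\DOC$ satisfies
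\begin{equation}\label{eq:time}
 \int_c\cA_{\mu,0}\ge C^{-1}\Delta t(c)-C.
\end{equation}
\end{proposition}

We deduce it from a statement about curves that return to the end.

\begin{lemma}\label{lem:return}
Let $\mu_0>1$ and $0<2\delta_0<(\mu_0-1)^2$. There is $R>R_0$ such that
$\int_c\cA_{\mu_0,\delta_0}\ge0$ for every causal curve $c$ in $\DOC$
with both endpoints in $\{r\ge R\}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
For $v$ as in \eqref{eq:speed}, the quantity $\cA_{\mu,0}(v)$ is
bounded. It tends to $(\mu-1)^2$ at infinity and equals
$D(p)-W(v)=D(p)+O(n)$ near $\So$. So there is a compact
$K\subset\Sigma_1$ such that
\begin{equation}\label{eq:outside}
 \cA_{\mu,0}(v)\ge C^{-1}\qquad\text{outside }\mathbb R\times K.
\end{equation}
This treats curves that avoid $\mathbb R\times K$, as well as the parts
of any curve before its first and after its last visit to that set.
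Apply Lemma~\ref{lem:return} with $\mu_0=\mu$. Since
$\cA_{\mu,0}=\cA_{\mu,\delta_0}+\delta_0\,\dd t$, it gives
$\int\cA_{\mu,0}\ge\delta_0\Delta t$ for curves with endpoints in
$\{r\ge R\}$. By access to the end, the remaining part of $c$ can be
prolonged to such a curve by two arcs with bounded $\Delta t$. These
arcs contribute a bounded amount to the integral.
\end{proof}

\subsection{Variations of causal curves}

We record two standard constructions, compare
\cite[Chapter~10]{ONeill}. A prime denotes covariant differentiation
along a causal curve $\gamma$ of $\hg$, and $[\,\cdot\,]$ denotes the
final value minus the initial value.

Suppose that $\dot\gamma$ is bounded and bounded away from zero, and
that $Y$ is a Lipschitz field along $\gamma$ with
\begin{equation}\label{eq:first}
 \operatorname*{ess\,sup}\hg(Y',\dot\gamma)<0.
\end{equation}
Then the curve $\gamma+sY$, formed in the coordinates $(\tau,x)$, is
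timelike for small $s>0$. Indeed the squared norm of its tangent is
$\hg(\dot\gamma,\dot\gamma)+2s\,\hg(Y',\dot\gamma)+O(s^2)$. If $\gamma$
is a geodesic with affine tangent $L$, any pair of end values with
$[\hg(Y,L)]<0$ is attained by such a field, namely by linear
interpolation in a parallel frame.

\begin{lemma}\label{lem:second}
Let $\gamma:[0,\Lambda]\to\widehat\DOC$ be a future null geodesic with
affine tangent $L$ and $\hg(L,\partial_\tau)=-1$. Suppose that it runs
from a spacelike surface $S^-$ to a spacelike surface $S^+$ and is
normal to both. Let $\theta^\mp$ be their expansions along $L$, and let
\[
 \kappa>\theta^--\theta^+-\int_0^\Lambda\hRic(L,L).
\]
There are numbers $\kappa_1,\kappa_2$ with sum $\kappa$ and smooth
variations $\gamma^1_s,\gamma^2_s$ of $\gamma$ with the following
properties. For small $s\ne0$, the curve $\gamma^A_s$ is timelike and
joins $S^-$ to the translate of $S^+$ by the time $\frac12\kappa_As^2$.
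Its variation field $Y_A$ has unit length, is orthogonal to $L$, and is
tangent to $S^\mp$ at the endpoints.
\end{lemma}

\begin{proof}
Take two parallel orthonormal fields orthogonal to $L$, and add
multiples of $L$ to obtain fields $Y_1,Y_2$ tangent to $S^\mp$ at the
endpoints. Then $Y_A'$ is proportional to $L$. The functions
$\varrho_A=\hg(\widehat{\mathbf R}(Y_A,L)L,Y_A)$ have sum
$\hRic(L,L)$. With $\chi^\mp$ the second fundamental forms of $S^\mp$
along $L$, we can therefore split $\kappa$ so that
\begin{equation}\label{eq:kappa}
 \kappa_A>\chi^-(Y_A,Y_A)-\chi^+(Y_A,Y_A)-\int_0^\Lambda\varrho_A.
\end{equation}
For a variation with velocity $Y_A$ and covariant acceleration $Z$,
\[
 \hg(\dot\gamma_s,\dot\gamma_s)
 =s^2\bigl(\hg(Z,L)'-\varrho_A\bigr)+O(s^3).
\]
Move the endpoints along curves in $S^\mp$ with velocity $Y_A$, and
translate the final one by $\frac12\kappa_As^2$. This prescribes $Z$ at
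the endpoints, where $\hg(Z,L)$ takes the values $-\chi^-(Y_A,Y_A)$ and
$-\chi^+(Y_A,Y_A)-\kappa_A$. By \eqref{eq:kappa}, the coefficient of
$s^2$ has negative integral. Since $Z$ is free between the endpoints,
we can make this coefficient a negative constant.
\end{proof}

\subsection{The minimizing curve}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
For a causal curve $c$ put
\[
 a(c)=(a_0,a_1,a_2)
 =\Bigl(\int_c\dd t,\ \int_c\T^\flat,\ \int_cB\Bigr),
\]
so that $\int_c\cA_{\mu,\delta}=(\mu^2-\delta)a_0+2\mu a_1+a_2$.
By \eqref{eq:speed}, $a(c)$ lies in a fixed convex cone
\begin{equation}\label{eq:cone}
 |a_1|+|a_2|\le C_0a_0.
\end{equation}
Hence there is $\mu_1>\mu_0$ with $\int_c\cA_{\mu_1,\delta_0}\ge0$ for
every causal curve. Let $R$ be a common outer radius for the set
$\mathcal P=[\mu_0,\mu_1]\times[0,2\delta_0]$. By compactness of
$\mathcal P$, both null expansions of $\cC_0$, normalized by
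$\hg(L,\partial_\tau)=-1$, have absolute value at least some
$\theta_0>0$. A causal curve with both endpoints in $\{r\ge R\}$ will
be called a competitor. Suppose that a competitor $c_*$ has
$\int_{c_*}\cA_{\mu_0,\delta_0}<0$.

\smallskip
\emph{Step 1. A minimizer.}
Fix a smooth function $\zeta:\mathbb R\to[\mu_0,\mu_1]$ equal to
$\mu_0$ on $(-\infty,1]$ and to $\mu_1$ on $[2,\infty)$. For small
$\eps>0$ define
\[
 \mu_\eps(a_0)=\zeta\bigl(\eps\log(1+a_0)\bigr),\qquad
 I(a)=(\mu_\eps^2-\delta_0)a_0+2\mu_\eps a_1+a_2.
\]
In the rest of the proof, $C$ is independent of $\eps$ and of the
curves. We have $|\mu_\eps'|\le C\eps(1+a_0)^{-1}$ and
$|\mu_\eps''|\le C\eps(1+a_0)^{-2}$. On the cone \eqref{eq:cone} it
follows that
\begin{equation}\label{eq:dI}
 \begin{gathered}
 \dd I=(\mu_\eps^2-\delta_\eps)\,\dd a_0+2\mu_\eps\,\dd a_1+\dd a_2,
 \qquad |\partial^2I|\le\frac{C\eps}{1+a_0},\\
 \delta_\eps=\delta_0-2\mu_\eps'(\mu_\eps a_0+a_1),\qquad
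 |\delta_\eps-\delta_0|\le C\eps.
 \end{gathered}
\end{equation}
Take $\eps$ so small that $(\mu_\eps,\delta_\eps)\in\mathcal P$
throughout the cone and $I(a(c_*))<0$.

Note that $I(a(c))=\int_c\cA_{\mu_\eps(a_0),\delta_0}$. A competitor with
$I<0$ thus has $a_0\le e^{2/\eps}$, by the choice of $\mu_1$, and enters
$\{r<R\}$, because $R$ is an outer radius. After a time translation it
starts in a fixed compact subset of $\{t=0,\ r\ge R\}$. By the
compactness in Section~\ref{subsec:lapse}, $I$ attains a negative
minimum at some competitor $c$, which we parametrize by $t$.

From now on $a_0=a_0(c)$, the pair $(\mu,\delta)\in\mathcal P$ is the
value of $(\mu_\eps,\delta_\eps)$ at $a(c)$, and $\hg$ is the
corresponding metric. Put $\gamma=\widehat c$. If $\gamma_s=\widehat c_s$
is a variation of $\gamma$ through competitors, then minimality,
\eqref{eq:dI}, and \eqref{eq:duration} give, for small $s$,
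\begin{equation}\label{eq:minimal}
 0\le\Delta\tau(\gamma_s)-\Delta\tau(\gamma)
   +\frac{C\eps}{1+a_0}\,|a(c_s)-a(c)|^2.
\end{equation}

\smallskip
\emph{Step 2. The first variation.}
For $\gamma_s=\gamma+sY$ the last term in \eqref{eq:minimal} is
$O(s^2)$. Therefore
\begin{equation}\label{eq:first-order}
 [\dd\tau(Y)]\ge0
\end{equation}
whenever $Y$ satisfies \eqref{eq:first} and $Y(r)\ge0$ at each endpoint
that lies on $\{r=R\}$.

Consider the fields that satisfy \eqref{eq:first} and vanish at the
initial point. Their final values form a nonempty convex cone, which
omits $-\partial_\tau$ by \eqref{eq:first-order} and so lies in a closed
half-space. Thus there is a parallel field $L\ne0$ along $\gamma$ with
$\int\hg(Y',L)\le0$ for all these fields. Since $Y'$ is any bounded
measurable field subject to \eqref{eq:first}, $\dot\gamma$ is a positive
multiple of $L$ almost everywhere. After reparametrization,
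$\gamma:[0,\Lambda]\to\widehat\DOC$ is a geodesic with tangent $L$. It
is null, since otherwise $\gamma+sY$ would be timelike for every $Y$,
and we could lower its final point in violation of \eqref{eq:minimal}.
As $\partial_\tau$ is future timelike at the endpoints, we may normalize
the conserved quantity $\hg(L,\partial_\tau)$ to $-1$.

Now prescribe any end values of $Y$ subject to the condition on $Y(r)$,
and add $b\,\partial_\tau$ to the final one, where $b>[\hg(Y,L)]$. The new
values are attained by a field satisfying \eqref{eq:first}. Letting $b$
decrease in \eqref{eq:first-order}, we obtain
\[
 [\xi(Y)]\ge0,\qquad \xi=\dd\tau+\hg(L,\cdot).
\]
At each endpoint $\xi(L)=\dd\tau(L)>0$, so $\xi\ne0$. It follows that
both endpoints lie on $\{r=R\}$, and that $\xi$ is a negative multiple
of $\dd r$ at the initial point and a positive multiple at the final
point. Hence $\gamma$ leaves one of the spheres $\cC_{\tau_0}$ along its
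ingoing normal and reaches one of them along its outgoing normal. In
particular $\theta^-\le-\theta_0$ and $\theta^+\ge\theta_0$.

\smallskip
\emph{Step 3. The second variation.}
Apply Lemma~\ref{lem:second} with
$\kappa=-\theta_0-\int_0^\Lambda\hRic(L,L)$, and write
$\gamma^A_s=\widehat c^{\,A}_s$. Divide \eqref{eq:minimal} by $s^2$, sum
over $A$, and use \eqref{eq:NEC} to obtain
\begin{equation}\label{eq:second-order}
 \theta_0+C^{-1}\int_0^\Lambda|P|^2
 \le\frac{C\eps}{1+a_0}\sum_{A=1}^2
   \Bigl|\frac{\dd}{\dd s}\Big|_{s=0}a(c^A_s)\Bigr|^2.
\end{equation}
To estimate the derivatives, let $\omega$ be one of $\dd t$, $\T^\flat$,
$B$, and put $\varphi=\omega(\T)/D$. Then $\omega-\varphi\cA$ is a
one-form on $\Sigma_1$, and
$\widehat\omega=\varphi\,\dd\tau+(\omega-\varphi\cA)$ satisfies
\[
 \widehat\omega(\widehat v)=\omega(v),\qquad
 \dd\widehat\omega(\widehat v_1,\widehat v_2)
 =(\dd\omega-\varphi\,\dd\cA)(v_1,v_2).
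\]
The form $\dd\omega-\varphi\,\dd\cA$ is a combination of $\cF$ and
$\overline\cF$ with bounded coefficients. Write $L=\widehat l$ and
$Y_A=\widehat y$. Then $\g(l,\T)=-1$, $\g(y,l)=0$, and $\g(y,y)=1/D$, so
$|\cF(l,y)|\le C|P|$ by \eqref{eq:components}. At the endpoints $Y_A$ is
a unit vector tangent to a sphere $\cC_{\tau_0}$. Consequently
\[
 \Bigl|\frac{\dd}{\dd s}\Big|_{s=0}\int_{c^A_s}\omega\Bigr|
 =\Bigl|[\widehat\omega(Y_A)]
       +\int_0^\Lambda\dd\widehat\omega(Y_A,L)\Bigr|
 \le C+C\int_0^\Lambda|P|.
\]
Finally $\T^\flat(l)=-1$ gives $\Lambda=-a_1(c)\le C_0a_0$. By the
Cauchy--Schwarz inequality, \eqref{eq:second-order} implies
\[
 \theta_0+C^{-1}\int_0^\Lambda|P|^2
 \le C\eps\Bigl(1+\int_0^\Lambda|P|^2\Bigr).
\]
This is false for small $\eps$, so $c_*$ does not exist.
\end{proof}

\section{Null focusing and the bifurcation sphere}\label{sec:focusing}

We prove Propositions~\ref{prop:area} and~\ref{prop:stability}. Fix
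$\mu>1$, $\delta=0$, and an outer radius $R$. All geometric and causal
notions in this section refer to $\hg$ on $\widehat\DOC$. By
Lemma~\ref{lem:horizon}, the slice $\{\tau=0\}$ has a spacelike collar
$\mathcal U=\So\times(0,\rho_0)$, whose second coordinate $\rho$ is the
distance from $\So$.

By \eqref{eq:time}, an upper bound for $\Delta\tau$ along a causal
curve bounds $\Delta t$ along the corresponding curve of $\g$. By
\eqref{eq:speed}, it then bounds the oscillation of $\log n$. This has
the following consequences.

\smallskip\noindent
(a) \emph{The set $J^-(\cC_{\tau_0})$ is closed and omits the points of
$\mathcal U$ with sufficiently small $\rho$. Every compact subset of
$\{\tau=0,\ r<R\}$ lies in $I^-(\cC_{\tau_0})$ for large $\tau_0$.}
Closedness follows from the compactness in Section~\ref{subsec:lapse},
and the omission from the bound for $\log n$. The last assertion follows
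from access to the end, where $\partial_\tau$ is future timelike.

\smallskip\noindent
(b) \emph{For small $\rho_0$ the collar $\mathcal U$ is acausal.}
A causal curve with both ends in $\mathcal U$ has $\Delta\tau=0$, so $n$
stays small along it. Then $\tau$ increases strictly by
\eqref{eq:outside}, which is a contradiction.

\smallskip\noindent
(c) \emph{A point of $J^-(\cC_{\tau_0})\setminus I^-(\cC_{\tau_0})$ with
$r<R$ is joined to $\cC_{\tau_0}$ by a null geodesic which arrives along
the outgoing normal and has no focal point of $\cC_{\tau_0}$ in its
interior.}
Except for the direction of arrival, this is
\cite[Theorem~10.51]{ONeill}. A geodesic arriving along the ingoing
normal would end with an arc in $\{r\ge R\}$ that starts on $\{r=R\}$.
Since $\tau$ increases on that arc, its starting point would belong to
$I^-(\cC_{\tau_0})$, and so would the given point.

\subsection{The area bound}

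\begin{proof}[Proof of Proposition~\ref{prop:area}]
Take $\rho_0$ as in (b), and then $\tau_0$ so large that
$\So\times\{\rho_0/2\}\subset I^-(\cC_{\tau_0})$. By (a), each segment
$\{x\}\times(0,\rho_0)$ contains a point of
$J^-(\cC_{\tau_0})\setminus I^-(\cC_{\tau_0})$.

Follow the outgoing normal geodesics of $\cC_{\tau_0}$ into the past.
By (b), each meets $\mathcal U$ at most once, and transversally. The
point of intersection is therefore given by a smooth map $\Phi$ from an
open subset of $\cC_{\tau_0}$ to $\mathcal U$. Along the geodesics in
(c), the expansion is nonincreasing towards the future, by
Raychaudhuri's equation and \eqref{eq:NEC}. It is positive at
$\cC_{\tau_0}$, and hence positive throughout. The area Jacobian of
$\Phi$ is thus at most one at the corresponding points.

The projection $\mathcal U\to\So$ has Lipschitz constant $1+O(\rho_0)$.
Its composition with $\Phi$ maps the set where the Jacobian of $\Phi$ is
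at most one onto $\So$. The area formula gives
$|\So|\le(1+O(\rho_0))|\cC_{\tau_0}|$. Since $|\cC_{\tau_0}|=|\cC_0|$, it
remains to let $\rho_0\to0$.
\end{proof}

\subsection{Stability}

Let $\widehat T_0$ be the future unit normal of the collar and
$\widehat\nu=\partial_\rho$. The expansion of $\So$ along
$\widehat T_0+\widehat\nu$ vanishes. By \cite{AMS,GallowaySchoen}, its
derivative under a displacement $\varphi\widehat\nu$ is
\begin{equation}\label{eq:stability}
 \mathscr L\varphi=-\Delta\varphi+2V\cdot\nabla\varphi
 +\bigl(\mathcal K-\widehat G(\widehat T_0,\widehat T_0+\widehat\nu)
        -\tfrac12|\chi|^2+\Div V-|V|^2\bigr)\varphi,
\end{equation}
and $\mathscr L$ has a real eigenvalue $\lambda$ with a positive
eigenfunction $\varphi$. Here $\mathcal K$, $\chi$, and $V$ are the Gauss
curvature, null second fundamental form, and torsion vector of $\So$,
and $\widehat G$ is the Einstein tensor. We obtain $\lambda\ge0$ from the
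familiar argument that a trapped surface cannot be seen from an
untrapped one, compare~\cite{CGS}. The conclusion is then the integral
estimate behind the area--charge inequality~\cite{Gibbons,DJR}.

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Suppose $\lambda<0$. For small $\eps>0$ the surface
$S=\{\rho=\eps\varphi\}\subset\mathcal U$ has outward expansion
$\eps\lambda\varphi+O(\eps^2)<0$. Put
$\mathcal V=\{0<\rho\le\eps\varphi\}$. The set of times $\tau_0$ for which
$J^-(\cC_{\tau_0})$ meets $\mathcal V$ is nonempty by (a) and bounded
below by \eqref{eq:time}. Along a minimizing sequence of curves,
$\Delta t$ and $|\log n|$ are bounded, so there is a least such time
$\tau_0$. By minimality $I^-(\cC_{\tau_0})$ does not meet $\mathcal V$.
Thus (c) gives a null geodesic from a point $x\in\mathcal V$ to
$\cC_{\tau_0}$, with outgoing tangent $L$ at its end. Normalize it by
$\hg(L,\partial_\tau)=-1$.

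If a vector $Y$ at $x$ points into the interior of $\mathcal V$, then
$\hg(Y,L)\le0$. Otherwise the first variation \eqref{eq:first}, with the
final point fixed, would give a timelike curve from $\mathcal V$ to
$\cC_{\tau_0}$. As the collar is spacelike, it follows that $x\in S$ and
that $L$ is an outward null normal of $S$. Now $\theta^-<0<\theta^+$, so
Lemma~\ref{lem:second} applies with some $\kappa<0$. One of the numbers
$\kappa_A$ is negative, and the corresponding variation joins $S$ to a
sphere earlier than $\cC_{\tau_0}$. This contradiction proves
$\lambda\ge0$.

Divide \eqref{eq:stability} by $\varphi$ and integrate. The
Gauss--Bonnet theorem gives
\[
 0\le\lambda|\So|\le4\pi-\int_{\So}
 \Bigl(\widehat G(\widehat T_0,\widehat T_0+\widehat\nu)
       +|V-\nabla\log\varphi|^2\Bigr)\dd A_\mu.
\]
Let $\mathsf E$ and $\mathsf B$ be the electric and magnetic parts of
$\re\cG$ relative to $\widehat T_0$. By \eqref{eq:EM} and
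$4i\cG|_{\So}=w_\mu\widehat\Omega$,
\[
 \widehat G(\widehat T_0,\widehat T_0+\widehat\nu)
 \ge4\mu\bigl(|\mathsf E|^2+|\mathsf B|^2
       -2|(\mathsf E\times\mathsf B)_{\widehat\nu}|\bigr)
 \ge4\mu\bigl(\mathsf E_{\widehat\nu}^2+\mathsf B_{\widehat\nu}^2\bigr)
 =\frac\mu4|w_\mu|^2.
\]
The last two displays prove the proposition.
\end{proof}

\section{Identification with Kerr}\label{sec:finish}

Let $\mathscr S$ be the Mars--Simon tensor of $(\g,\T)$
\cite{Mars,IK}, which is defined and smooth wherever $\sigma\ne1$. We
use two published results.

\smallskip\noindent
(I) \emph{Assume GR and SBS, with $\So$ equal to the whole intersection
$\partial I^-(\Mend)\cap\partial I^+(\Mend)$. If \eqref{eq:IK} holds,
then $\mathscr S=0$ on $\Sigma_1$, and $\DOC$ is locally isometric to a
Kerr exterior.} This is the Main Theorem of Ionescu and
Klainerman~\cite{IK}, which they establish by proving that $\mathscr S$
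vanishes.

\smallskip\noindent
(II) \emph{Assume GR, SBS, and $J<M^2$. There is $\overline\eps>0$,
depending on bounds for the geometry, with the following property. If the
components of $(1-\sigma)\mathscr S(\T,\cdot,\cdot,\cdot)$ in orthonormal
frames containing $T_0$ are bounded by $\overline\eps$ on
$\overline\Sigma_1$, then $\DOC$ is isometric to the Kerr exterior of
mass $M$ and angular momentum $J$.} This is the Main Theorem of Alexakis,
Ionescu, and Klainerman~\cite{AIKnearKerr}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To arrange the hypothesis on $\So$ in (I), replace $\M$ by the Cauchy
development of $\Sigma^0$. This is an open causally convex set, and it
contains $\DOC$ by Lemma~\ref{lem:product}. If a point of
$\partial I^-(\Mend)$ lies strictly to the future of $\Sigma^0$, its
chronological past meets $\Sigma^0\cap I^-(\Mend)=\Sigma_1$. The point
then lies in the open set $I^+(\Mend)$ and not on its boundary. The same
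holds with time reversed. So the two boundaries meet only on $\Sigma^0$,
which each of them cuts in $\So$ by GR.

Theorem~\ref{thm:sphere} and (I) now give $\mathscr S=0$ on $\Sigma_1$.
Since $\sigma\ne1$ on $\overline\Sigma_1$ by \eqref{eq:lapse}, continuity
gives the same on $\So$. The hypothesis of (II) therefore holds for every
$\overline\eps>0$.
\end{proof}

\appendix

\section{The curvature of the transformed metrics}\label{app:curvature}

We prove Proposition~\ref{prop:curvature}. Rather than differentiate
\eqref{eq:metric}, we read the curvature from Raychaudhuri's equation for
a stationary null congruence, whose expansion can be computed in the
vacuum metric. Put
\[
 z=\overline\sigma-\mu,\qquad D=|z|^2-\delta,\qquad
 \Theta=-\dd\cA=2z\cF+2\overline z\,\overline\cF.
\]

\subsection{The null Ricci curvature}

The normalization of $L$ follows from $\widehat\T=D\partial_\tau$. At the
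given point, $\cA+Dl^\flat$ annihilates $\T$, and $\pi_*l\ne0$ because $l$
is null and $\g(l,\T)\ne0$. The method of characteristics therefore gives
a local function $u$ on $\Sigma_1$ such that
\[
 U=(\dd u-\cA)^\sharp
\]
is null and equals $Dl$ at that point. Since $\g(U,\T)=-D$, we may extend
$l$ as $U/D$. By \eqref{eq:hat}, $L=\widehat l$ is the $\hg$-gradient of
$u-\tau$. It is thus an affine geodesic field without twist.

Write $4zN=b_1+ib_2$. From \eqref{eq:components} and
$\T=\underline l+\frac12fl$ we obtain
\begin{gather*}
 \cF^2=-4(N^2+PQ),\qquad l(\sigma)=2N,\qquad m(\sigma)=fP,\qquad l(D)=b_1,\\
 \Theta(\underline l,l)=b_1,\qquad \Theta(m,\overline m)=ib_2,\qquad
 \Theta(l,m)=2zP,\qquad \Theta(\underline l,\overline m)=2zQ.
\end{gather*}
Let $\Pi(v_1,v_2)=\g(\D_{v_1}U,v_2)$, and let $H$ be the symmetric part of
its restriction to the span of $e_1,e_2$. The relations $\g(U,U)=0$,
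$\dd U^\flat=\Theta$, and $[\T,U]=0$ say that
\[
 \Pi(\cdot,l)=0,\qquad \Pi(v_1,v_2)-\Pi(v_2,v_1)=\Theta(v_1,v_2),\qquad
 \Pi(\T,\cdot)=DF(l,\cdot).
\]
In particular $\D_UU=i_U\Theta$. Since $F(l,m)=\frac12P$, they also give
\[
 \Pi(l,\underline l)=-b_1,\qquad \Pi(l,m)=2zP,\qquad
 \Pi(\overline m,\underline l)
 =\bigl(\tfrac12D-f\overline z\bigr)\overline P-2zQ.
\]
Contracting with
$\g^{-1}=-l\otimes\underline l-\underline l\otimes l
+m\otimes\overline m+\overline m\otimes m$, we find
$\Div U=b_1+\tr H$ and
\begin{align*}
 \D_\alpha U^\beta\D_\beta U^\alpha
 &=b_1^2+|H|^2-\tfrac12b_2^2
     -4\re\bigl(\Pi(l,m)\Pi(\overline m,\underline l)\bigr)\\
 &=b_1^2+|H|^2-\tfrac12b_2^2
     +\bigl(8f|z|^2-4D\re z\bigr)|P|^2+16\re(z^2PQ).
\end{align*}
Since $\cF$ is divergence free,
\begin{align*}
 \Div(\D_UU)
 &=-\tfrac12\Theta_{\alpha\beta}\Theta^{\alpha\beta}
     +4\re\bigl(U^\alpha\cF_{\alpha\beta}\D^\beta\overline\sigma\bigr)\\
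 &=b_1^2-b_2^2+16\re(z^2PQ)+4D\bigl(2|N|^2+f|P|^2\bigr).
\end{align*}
In vacuum, $U(\Div U)$ is the second of these quantities minus the first.
The terms containing $Q$ cancel. Using $|z|^2=D+\delta$ and
$\re z=f-\mu$, we are left with
\begin{equation}\label{eq:Bochner}
 U(\Div U)=-|H|^2-\tfrac12b_2^2+8D|N|^2-4(\mu D+2\delta f)|P|^2.
\end{equation}

It remains to express the null second fundamental form $\chi$ of $L$ for
$\hg$ in terms of $H$. The stationary tensors $\hg^{-1}$ and
$D^{-1}\g^{-1}$ have the same projection to $\Sigma_1$, as do $L$ and $l$.
Hence $\Lie_L\hg^{-1}$ and $\Lie_l(D^{-1}\g^{-1})$ agree on the covectors
$\sqrt D\,e_A^\flat$, which annihilate $\T$. These covectors also
annihilate $L$ and are orthonormal for $\hg$. The resulting identity is
\[
 D\chi=H+\tfrac12b_1\operatorname{Id},\qquad D\tr\chi=\Div U.
\]
Raychaudhuri's equation $\hRic(L,L)=-L(\tr\chi)-|\chi|^2$ now gives
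\[
 D^2\,\hRic(L,L)
 =-U(\Div U)+b_1\Div U-\bigl|H+\tfrac12b_1\operatorname{Id}\bigr|^2
 =-U(\Div U)-|H|^2+\tfrac12b_1^2.
\]
Substituting \eqref{eq:Bochner} and
$\frac12(b_1^2+b_2^2)=8(D+\delta)|N|^2$ proves \eqref{eq:Ricci}.

\subsection{The Einstein--Maxwell equations}

Let $\delta=0$. The form $\cG$ is self-dual because $v\mapsto\widehat v$
is conformal and preserves orientation. Write
$\cF=\frac12\dd t\wedge\dd\sigma+\cF_\Sigma$, with $\cF_\Sigma$ a closed
form on $\Sigma_1$. Then
\[
 \cG=\frac{(\dd\tau-\alpha)\wedge\dd\sigma}{2\overline z^{\,2}}
      +\frac z{\overline z}\,\cF_\Sigma.
\]
Using $\dd\overline z=\dd\sigma$,
$\dd\alpha=-2z\cF_\Sigma-2\overline z\,\overline\cF_\Sigma$, and
\eqref{eq:wedge}, we get
\[
 \dd\cG=\overline z^{\,-1}\bigl(\dd\sigma\wedge\overline\cF_\Sigma
        +\dd\overline\sigma\wedge\cF_\Sigma\bigr)=0.
\]
Thus $\re\cG$ is a Maxwell field, and
$\mathcal T_{\alpha\beta}=\cG_{\alpha\gamma}\overline\cG_\beta{}^\gamma$
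is a multiple of its stress tensor. It is therefore symmetric, trace
free, and divergence free. By \eqref{eq:components},
$\mathcal T(L,L)=|P|^2/D$. Comparison with \eqref{eq:Ricci} shows that
$\hRic-4\mu\mathcal T$ vanishes on a dense set of null vectors, so it is a
function times $\hg$. This function is constant by the contracted Bianchi
identity, and it tends to zero at infinity by \eqref{eq:flat} and
\eqref{eq:decay}. This proves \eqref{eq:EM} and completes the proof of
Proposition~\ref{prop:curvature}.

\section*{Generative AI}

This manuscript, including its proofs, was written by Claude, an AI
system. It has not been independently refereed.

\end{document}
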